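\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of strong existence for SDEs with singular drifts\\ driven by fractional Brownian motion}
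\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the equation $\mathrm{d}X_t=b(t,X_t)\dd t+\mathrm{d}B^H_t$ in $\R^d$, where the noise is a fractional Brownian motion of index $H<1/2$ and $b\in L^q([0,T];L^p(\R^d;\R^d))$. Gu and Yu showed that it has a strong solution whenever $2\le p,q<\infty$ and $\frac1q+\frac{Hd}{p}<1-H$. We give a short, self-contained proof of their theorem in its whole range, including the case $p<2Hd$ in which Novikov's condition can fail. One Gaussian covariance estimate bounds $t\mapsto\nabla b(t,B^H_t)$, uniformly over smooth approximations of $b$, in a Sobolev space of order greater than $-1/2$. Such a bound suffices for a deterministic Gronwall inequality, and the approximating solutions are therefore Cauchy in probability. Girsanov's theorem is applied only to shifts of bounded energy. No Malliavin calculus, compactness criterion, sewing lemma or Young integral is needed.
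\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(s,X_s)\dd s+B^H_t,\qquad t\in[0,T].
\end{equation}
Here $x_0\in\R^d$, and $B^H$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H<1/2$ on a complete filtered probability space $(\Omega,\F,\PP,(\F_t)_{t\in[0,T]})$. The drift is a Borel function in $L^q([0,T];L^p(\R^d;\R^d))$, and the exponents obey the subcritical Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{LPS}\tag{H1}
\frac1q+\frac{Hd}{p}<1-H .
\end{equation}
Gu and Yu \cite{GY} constructed a strong solution under \eqref{LPS} for $2\le p,q<\infty$. Our purpose is to prove their theorem by elementary means.

\subsection{Main Result}

\begin{theorem}\label{main}
Suppose that $H\in(0,1/2)$, $p\in[2,\infty)$ and $q\in(1,\infty)$ satisfy \eqref{LPS}. Fix $x_0\in\R^d$, a drift $b\in L^q([0,T];L^p(\R^d;\R^d))$ and an $(\F_t)$-fBm $B^H$ (Definition \ref{def-fbm}). Then \eqref{sde} has a strong solution. That is, there is a continuous process $X$, adapted to the completed natural filtration of $B^H$, such that almost surely
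\[
\int_0^T|b(s,X_s)|\dd s<\infty\quad\text{and \eqref{sde} holds for all }t\in[0,T].
\]
Moreover, if $b_n\in C_c^\infty([0,T]\times\R^d;\R^d)$ and $b_n\to b$ in $L^q([0,T];L^p(\R^d;\R^d))$, then the solutions with drift $b_n$ converge to $X$ in probability, uniformly on $[0,T]$.
\end{theorem}

\begin{remark}
For $q\ge2$ the first assertion is \cite[Theorem 1.1]{GY}. Our argument does not use $q\ge2$; the case $q<2$ was already known from \cite{GG}. Like \cite{GY}, we make no claim about pathwise uniqueness.
\end{remark}

\subsection{Motivation and Previous Results}

For Brownian noise, strong well-posedness goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ve} when the drift is bounded, and to Krylov and R\"ockner \cite{KR} when $2/q+d/p<1$. Their arguments depend on the Markov property and on It\^o's formula. For fBm, the main substitutes have been Girsanov's theorem with one-dimensional comparison \cite{NO}, nonlinear Young integration \cite{CG}, compactness in Wiener space \cite{BNP} and stochastic sewing \cite{Le,GG}. Weak existence is known under a condition weaker than \eqref{LPS}; see \cite{BLMy,BG}. Table \ref{tab} lists the results on strong solutions that are closest to Theorem \ref{main}.

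\begin{table}[htbp]
\centering
\caption{Strong solutions for $H<1/2$, $2\le p<\infty$ and $q<\infty$}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Reference} & \textbf{Range} & \textbf{Conclusion}\\ \hline
L\^e \cite{Le} & $\frac1q+\frac{Hd}p<\frac12-H$ & existence, uniqueness\\ \hline
Galeati and Gerencs\'er \cite{GG} & $\frac1{\min\{q,2\}}+\frac{Hd}p<1-H$ & existence, uniqueness\\ \hline
Butkovsky, L\^e and Matsuda \cite{BLMa} & \eqref{LPS}, $p\ge2Hd$ & existence, uniqueness\\ \hline
Gu and Yu \cite{GY} & \eqref{LPS}, $q\ge2$ & existence\\ \hline
Theorem \ref{main} & \eqref{LPS} & existence\\ \hline
\end{tabular}
\end{table}

To our knowledge, \cite{GY} contains the only earlier proof that covers its whole range. That proof expands the Malliavin derivative in iterated integrals and estimates them to all orders, using derivative bounds for the $n$-point densities of fBm. Because Novikov's condition can fail for $p<2Hd$, it also truncates the Cameron--Martin shift frequency by frequency. The shift is controlled through It\^o's formula for an auxiliary semimartingale, and a Krylov estimate is imported from \cite{BG}.

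The closest work in method is that of Butkovsky, L\^e and Matsuda \cite{BLMa}. They assume $p\ge 2Hd$, but they also obtain path-by-path uniqueness and allow some $p<2$. Following \cite[Section 6]{Le}, they write a linear equation for the difference of two approximations and use Girsanov's theorem to reduce its coefficient to $\nabla b_n(t,B^H_t)$. They show that the primitive of this process is bounded in $\ell$-variation for some $\ell<2$, by stochastic sewing with controls and a Kolmogorov criterion in variation, and then apply the theory of Young equations. Novikov's condition is checked with a quantitative John--Nirenberg inequality.

\medskip\noindent\textbf{Main contributions and proof strategy.}
We keep the linearization scheme of \cite{Le,BLMa}. We also share with \cite{BLMa} the idea of using the unconditional law of $B^H$ and of leaving the H\"older scale in time. There are two simplifications.

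First, we measure the coefficient of the linear equation in a Sobolev space $\HH^{-\sigma}$ in time, with $\sigma<1/2$. This is a Hilbert space, so the mean square of the norm involves only two time points, and a Gaussian integration by parts bounds it (Proposition \ref{grad}). The matching Gronwall inequality follows from the Fourier transform (Lemma \ref{gronwall}). These two statements replace the Malliavin and iterated-integral estimates of \cite{GY}, and the sewing, variation and Young estimates of \cite{BLMa}.

Second, we never try to remove the whole drift by a change of measure. On a short interval we stop the drift when its size reaches one, so that removing it has a bounded cost. A union bound over the intervals then gives a Krylov estimate (Proposition \ref{krylov}). The threshold $p=2Hd$ plays no role in this argument.

Several of the devices used along the way are known. Estimating moments of $\int\nabla b(t,B_t)\dd t$ by integration by parts is due to Davie \cite{Da} in the Brownian case; see \cite{ALL} for a reduction to conditional second moments, and \cite{BNP,GY} for fBm. The moment bound in Section \ref{sec-krylov} is Khasminskii's argument \cite{Kh}. Stopping before applying Girsanov's theorem is classical, and the Cameron--Martin norm is bounded by a Lebesgue norm of the drift in \cite[Section 4]{GY} too. The identification of the limit is the usual one, as in \cite[Section 6]{GY}. No result of \cite{GY}, \cite{BLMa} or \cite{BG} is used. Beyond textbook facts, we quote only the inversion formula \eqref{inverse} for the kernel of fBm.

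Section \ref{sec-prelim} collects the tools. Section \ref{sec-sketch} reduces the convergence of the approximations to two estimates, which are proved in Sections \ref{sec-krylov} and \ref{sec-grad}. Section \ref{sec-main} identifies the limit. Appendix \ref{app} proves three standard inequalities.

\subsection{Notation, Conventions and Definitions}

\begin{itemize}
\item We write $B=B^H$ and $\E_s=\E[\,\cdot\mid\F_s]$. Vectors and matrices carry the Euclidean norm, and $x^{(i)}$ is the $i$-th coordinate of $x$.
\item The norm of $L^q([0,T];L^p(\R^d))$ is $\|\cdot\|_{p,q}$. Those of $L^r([0,T])$ and $L^p(\R^d)$ are $\|\cdot\|_{L^r_t}$ and $\|\cdot\|_{L^p_x}$.
\item For a function $g$ on $\R$, set $\hat g(\xi)=\int e^{-\mathrm{i}t\xi}g(t)\dd t$, $\jb{\xi}=(1+\xi^2)^{1/2}$ and
\[
\|g\|_{\HH^\alpha}^2=\int_\R\jb{\xi}^{2\alpha}|\hat g(\xi)|^2\dd\xi .
\]
Functions on $[0,T]$ are extended by zero.
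\item By \eqref{LPS} and $H<1/2$, we can fix $\rho\in(1,2)$ and $\varepsilon>0$ such that
\begin{equation}\label{exponents}
\frac1q+\frac{Hd}p<\frac1\rho<1-H-4\varepsilon .
\end{equation}
We put $\sigma=\frac12-2\varepsilon$ and $\mu=\frac12+\varepsilon$, so that $0<\sigma<\frac12<\mu<1$.
\item Positive constants $c,C$ may vary between occurrences. They depend only on $H,d,p,q,T,\rho,\varepsilon$ and on the number $M$ introduced in Section \ref{sec-sketch}.
\end{itemize}
With $\delta=1-\rho(\frac1q+\frac{Hd}p)>0$, H\"older's inequality gives, for $0\le s<t\le T$,
\begin{equation}\label{holder}
\int_s^t\Big((r-s)^{-Hd/p}\|f(r,\cdot)\|_{L^p_x}\Big)^\rho\dd r\le C(t-s)^\delta\|f\|_{p,q}^\rho .
\end{equation}

\begin{definition}[\cite{NO}]\label{def-fbm}
A continuous process $B$ is an \emph{$(\F_t)$-fBm} if $B_t=\int_0^tK_H(t,s)\dd W_s$ for a $d$-dimensional $(\F_t)$-Brownian motion $W$, where
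\[
K_H(t,s)=C_H\Big[\Big(\frac st\Big)^{\frac12-H}(t-s)^{H-\frac12}+\Big(\frac12-H\Big)s^{\frac12-H}\int_s^tr^{H-\frac32}(r-s)^{H-\frac12}\dd r\Big].
\]
The constant $C_H>0$ is such that each coordinate of $B$ has covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$.
\end{definition}

\section{Preliminaries}\label{sec-prelim}

\subsection{A Gronwall Inequality for Coefficients in \texorpdfstring{$\HH^{-\sigma}$}{a Negative Sobolev Space}}

The usual Gronwall inequality needs the $L^1$ norm of the coefficient. For a linear equation the $\HH^{-\sigma}$ norm can be used instead.

\begin{lemma}\label{gronwall}
For every $L\ge1$ there is a constant $C_L$ with the following property. Let $A:[0,T]\to\R^{d\times d}$ and $h:[0,T]\to\R^d$ be bounded and measurable, with $\|A\|_{\HH^{-\sigma}}\le L$. If $z$ is continuous and $z_t=\int_0^t(A_sz_s+h_s)\dd s$ on $[0,T]$, then
\[
\sup_{t\le T}|z_t|\le C_L\|h\|_{L^\rho_t}.
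\]
\end{lemma}

\begin{proof}
Let $\lambda\ge1$. Put $y_t=e^{-\lambda t}z_{t\wedge T}$ for $t\ge0$ and $y_t=0$ for $t<0$. Then $y\in\HH^1\subset\HH^\mu$, and
\[
y_t'+\lambda y_t=A_ty_t+e^{-\lambda t}h_t\qquad\text{for a.e. }t\in\R .
\]
We have $|\lambda+\mathrm{i}\xi|\ge\max\{\lambda,\jb\xi\}\ge\lambda^\varepsilon\jb\xi^{1-\varepsilon}$ and $1-\varepsilon-\sigma=\mu$. Together with Lemmas \ref{product} and \ref{riesz}, this gives
\[
\lambda^\varepsilon\|y\|_{\HH^\mu}\le\|y'+\lambda y\|_{\HH^{-\sigma}}\le CL\|y\|_{\HH^\mu}+C\|h\|_{L^\rho_t}.
\]
Choose $\lambda$ with $\lambda^\varepsilon=CL+1$, so that $\|y\|_{\HH^\mu}\le C\|h\|_{L^\rho_t}$. Since $\mu>1/2$, we conclude from $\sup_{t\le T}|z_t|\le e^{\lambda T}\|\hat y\|_{L^1(\R)}\le Ce^{\lambda T}\|y\|_{\HH^\mu}$.
\end{proof}

\subsection{Girsanov's Transformation}

We use the classical inversion formula for $K_H$ with $H<1/2$; see \cite{NO}. There is a constant $c_H>0$ such that, for every bounded measurable $u:[0,T]\to\R^d$ and all $t\in[0,T]$,
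\begin{equation}\label{inverse}
\int_0^tu_s\dd s=\int_0^tK_H(t,s)v_s\dd s,\quad\text{where}\quad v_s=c_H\int_0^s\Big(\frac rs\Big)^{\frac12-H}(s-r)^{-\frac12-H}u_r\dd r .
\end{equation}

\begin{lemma}\label{girsanov}
Let $u$ be a bounded progressively measurable process such that $\|u\|_{L^\rho_t}\le R$ a.s., for a constant $R$. Then $\widetilde B=B+\int_0^\cdot u_s\dd s$ is an $(\F_t)$-fBm under a probability measure $\Q$ equivalent to $\PP$, and every random variable $\Phi\ge0$ satisfies
\[
\E[\Phi]\le e^{CR^2}\big(\E^\Q[\Phi^2]\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The process $v$ in \eqref{inverse} is progressively measurable, and $|v_s|\le c_H\int_0^s(s-r)^{-1/2-H}|u_r|\dd r$. By \eqref{exponents} we have $\frac12+H<\frac32-\frac1\rho$. Lemma \ref{young} with exponents $(\rho,2)$ and duality therefore give $\|v\|_{L^2_t}\le CR$. Hence Girsanov's theorem for Brownian motion applies to
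\[
\mathrm{d}\Q=D\dd\PP,\qquad D=\exp\Big(-\int_0^Tv_s\cdot\mathrm{d}W_s-\frac12\|v\|_{L^2_t}^2\Big).
\]
Under $\Q$, the process $\widetilde W=W+\int_0^\cdot v_s\dd s$ is an $(\F_t)$-Brownian motion, and $\widetilde B_t=\int_0^tK_H(t,s)\dd\widetilde W_s$ by \eqref{inverse}. The variable $D^{-1}\exp(-\|v\|_{L^2_t}^2)$ is a stochastic exponential, so $\E[D^{-1}]\le e^{CR^2}$. Finally, $(\E[\Phi])^2\le\E[D^{-1}]\,\E[D\Phi^2]$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Gaussian Estimates}

Let $0\le s<t\le T$. The centered Gaussian vector $B_t-\E_sB_t=\int_s^tK_H(t,r)\dd W_r$ is independent of $\F_s$. Definition \ref{def-fbm} shows that $K_H(t,r)\ge c(t-r)^{H-1/2}$ for $t/2\le r<t$. So the coordinates of this vector, which are independent, have variance
\begin{equation}\label{lnd}
\int_s^tK_H(t,r)^2\dd r\ge c\int_{(s+t)/2}^t(t-r)^{2H-1}\dd r\ge c(t-s)^{2H},
\end{equation}
and its density is at most $C(t-s)^{-Hd}$. Thus, for a Borel function $g$, an $\F_s$-measurable vector $\zeta$ and $1\le\ell\le p$,
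\begin{equation}\label{onepoint}
\big(\E_s|g(\zeta+B_t)|^\ell\big)^{1/\ell}\le\big(\E_s|g(\zeta+B_t)|^p\big)^{1/p}\le C(t-s)^{-Hd/p}\|g\|_{L^p_x}.
\end{equation}
We apply this with $\ell=\rho$ and $\ell=2$, which is our only use of the assumption $p\ge2$.

The point of the next lemma is that the singularity on the diagonal is integrable and does not depend on the dimension.

\begin{lemma}\label{twopoint}
For $g_1,g_2\in C_c^\infty(\R^d)$, $0<s<t\le T$ and $1\le i\le d$,
\[
\big|\E[\partial_ig_1(B_s)\,\partial_ig_2(B_t)]\big|\le C\Big(\frac ts\Big)^H(t-s)^{-2H}\|g_1(B_s)\|_{L^2(\Omega)}\|g_2(B_t)\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the correlation of $B_s^{(1)}$ and $B_t^{(1)}$. The covariance formula shows that $\kappa>0$. By \eqref{lnd},
\begin{equation}\label{corr}
2t^{2H}(1-\kappa)\ge t^{2H}(1-\kappa^2)=\min_{\alpha\in\R}\E\big|B_t^{(1)}-\alpha B_s^{(1)}\big|^2\ge c(t-s)^{2H}.
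\end{equation}
Take independent standard Gaussian vectors $G,G_1,G_2$ in $\R^d$. Then $(B_s,B_t)$ has the law of
\[
(U_1,U_2)=\Big(s^H\big(\sqrt\kappa\,G+\sqrt{1-\kappa}\,G_1\big),\ t^H\big(\sqrt\kappa\,G+\sqrt{1-\kappa}\,G_2\big)\Big).
\]
Integration by parts in $G_1^{(i)}$, followed by the Cauchy--Schwarz inequality, gives
\[
\big|\E[\partial_ig_1(U_1)\mid G]\big|=\frac{\big|\E[G_1^{(i)}g_1(U_1)\mid G]\big|}{s^H\sqrt{1-\kappa}}\le\frac{\big(\E[g_1(U_1)^2\mid G]\big)^{1/2}}{s^H\sqrt{1-\kappa}} .
\]
The same bound holds with $g_2,U_2,t$ in place of $g_1,U_1,s$. Since $U_1$ and $U_2$ are independent given $G$, we may multiply the two bounds and take expectations. Using Cauchy--Schwarz once more, we get
\[
\big|\E[\partial_ig_1(U_1)\,\partial_ig_2(U_2)]\big|\le\frac{\|g_1(U_1)\|_{L^2(\Omega)}\|g_2(U_2)\|_{L^2(\Omega)}}{s^Ht^H(1-\kappa)} .
\]
Now insert \eqref{corr}.
\end{proof}

\section{Sketch of the Proof}\label{sec-sketch}

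Take any sequence $b_n\in C_c^\infty([0,T]\times\R^d;\R^d)$ with $\|b_n-b\|_{p,q}\to0$. Such sequences exist because $p,q<\infty$. Put $M=\sup_n\|b_n\|_{p,q}$. Picard iteration gives a unique continuous solution of
\begin{equation}\label{approx}
X^n_t=x_0+\int_0^tb_n(s,X^n_s)\dd s+B_t,
\end{equation}
and this solution is adapted to the natural filtration of $B$. The difference $Z=X^n-X^m$ solves the linear equation
\begin{equation}\label{linear}
Z_t=\int_0^t\big(A^{n,m}_sZ_s+(b_n-b_m)(s,X^m_s)\big)\dd s,
\end{equation}
where
\[
A^{n,m}_s=\int_0^1\nabla b_n\big(s,\theta X^n_s+(1-\theta)X^m_s\big)\dd\theta .
\]
In view of Lemma \ref{gronwall}, we need one estimate for the forcing term and one for the coefficient:
\begin{gather}
\sup_n\E\int_0^T|f(t,X^n_t)|^\rho\dd t\le C\|f\|_{p,q}^\rho\qquad\text{for all }f\in C_c([0,T]\times\R^d),\label{E1}\\
\lim_{L\to\infty}\ \sup_{n,m}\ \PP\big(\|A^{n,m}\|_{\HH^{-\sigma}}>L\big)=0.\label{E2}
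\end{gather}

\begin{lemma}\label{cauchy}
If \eqref{E1} and \eqref{E2} hold, then $(X^n)$ is Cauchy in probability in $C([0,T];\R^d)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{gronwall} to \eqref{linear} on the event $\{\|A^{n,m}\|_{\HH^{-\sigma}}\le L\}$. Markov's inequality and \eqref{E1} with $f=|b_n-b_m|$ then give, for every $\eta>0$,
\[
\PP\Big(\sup_{t\le T}|X^n_t-X^m_t|>\eta\Big)\le\PP\big(\|A^{n,m}\|_{\HH^{-\sigma}}>L\big)+C(C_L/\eta)^\rho\|b_n-b_m\|_{p,q}^\rho .
\]
Let $n,m\to\infty$, and then $L\to\infty$.
\end{proof}

\section{Bounds for \texorpdfstring{$\sup_n\E\int_0^T|f(t,X^n_t)|^\rho\dd t$}{Occupation Integrals}}\label{sec-krylov}

\begin{proposition}\label{krylov}
The Krylov estimate \eqref{E1} holds.
\end{proposition}

\begin{proof}
By homogeneity we may assume $\|f\|_{p,q}=1$. Fix $n$ and put $g=|b_n|+|f|$, so that $\|g\|_{p,q}\le M+1$. Write
\[
J_{s,t}=\int_s^tg(r,X^n_r)^\rho\dd r .
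\]
It suffices to prove that
\begin{equation}\label{short}
\PP(J_{s,t}\ge1)\le C(t-s)^3,\qquad0\le s<t\le T .
\end{equation}
Indeed, cut $[0,T]$ into $N$ equal intervals. If $J_{0,T}\ge N$, then one of them contributes at least $1$. So \eqref{short} gives $\PP(J_{0,T}\ge N)\le CN^{-2}$, and summing over $N$ yields $\E[J_{0,T}]\le C$.

To prove \eqref{short}, fix $s<t$ and define
\[
\tau=\inf\{r\ge s:J_{s,r}\ge1\}\wedge t,\qquad u_r=b_n(r,X^n_r)\one_{[s,\tau]}(r).
\]
Then $\|u\|_{L^\rho_t}\le1$. Let $\widetilde B$ and $\Q$ be given by Lemma \ref{girsanov} with $R=1$. The vector $\zeta=X^n_s-B_s$ is $\F_s$-measurable, and $X^n_r=\zeta+\widetilde B_r$ for $r\in[s,\tau]$. On the event $\{J_{s,t}\ge1\}$ we therefore have
\[
S:=\int_s^tY_r\dd r\ge J_{s,\tau}=1,\qquad\text{where }Y_r=g(r,\zeta+\widetilde B_r)^\rho .
\]
Since $\widetilde B$ is an $(\F_t)$-fBm under $\Q$, the bounds \eqref{onepoint} and \eqref{holder} give
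\[
\E^\Q\Big[\int_r^tY_{r'}\dd r'\Bigm|\F_r\Big]\le C(t-s)^\delta\qquad\text{for every }r\in[s,t].
\]
For an integer $j\ge1$, we use this bound to integrate out $r_j,r_{j-1},\dots,r_1$ in turn:
\[
\E^\Q[S^j]=j!\,\E^\Q\int_{s<r_1<\dots<r_j<t}Y_{r_1}\cdots Y_{r_j}\dd r_j\cdots\mathrm{d}r_1\le j!\,\big(C(t-s)^\delta\big)^j .
\]
Take $k=\lceil3/\delta\rceil$ and $j=2k$. By Lemma \ref{girsanov},
\[
\PP(J_{s,t}\ge1)\le\E[S^k]\le C\big(\E^\Q[S^{2k}]\big)^{1/2}\le C(t-s)^{k\delta}\le C(t-s)^3. \qedhere
\]
\end{proof}

\section{Uniform Estimates for \texorpdfstring{$\|A^{n,m}\|_{\HH^{-\sigma}}$}{the Linearized Coefficient}}\label{sec-grad}

We first estimate the gradient along the noise itself. A stopped change of measure then transfers the bound to $A^{n,m}$.

\begin{proposition}\label{grad}
For every $f\in C_c^\infty([0,T]\times\R^d)$ and $1\le i\le d$,
\[
\E\big\|\partial_if(\cdot,x_0+B_\cdot)\big\|_{\HH^{-\sigma}}^2\le C\|f\|_{p,q}^2 .
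\]
\end{proposition}

\begin{proof}
After translating $f$ we may assume $x_0=0$. Put $a(t)=t^{-Hd/p}\|f(t,\cdot)\|_{L^p_x}$. By \eqref{onepoint} and \eqref{holder} with $s=0$,
\[
\|f(t,B_t)\|_{L^2(\Omega)}\le Ca(t),\qquad\|a\|_{L^\rho_t}\le C\|f\|_{p,q}.
\]
Lemma \ref{riesz}, Lemma \ref{twopoint} and the inequality $(t/s)^H\le1+s^{-H}(t-s)^H$ give
\begin{align*}
\E\big\|\partial_if(\cdot,B_\cdot)\big\|_{\HH^{-\sigma}}^2
&\le C\iint_{0<s<t<T}\frac{\big|\E[\partial_if(s,B_s)\,\partial_if(t,B_t)]\big|}{(t-s)^{4\varepsilon}}\dd s\dd t\\
&\le C\iint_{0<s<t<T}\bigg(\frac{a(s)\,a(t)}{(t-s)^{2H+4\varepsilon}}+\frac{s^{-H}a(s)\,a(t)}{(t-s)^{H+4\varepsilon}}\bigg)\dd s\dd t .
\end{align*}
By \eqref{exponents} we have $H+4\varepsilon<1-1/\rho$, and hence $2H+4\varepsilon<2-2/\rho$. So Lemma \ref{young} applies to the first term with exponents $(\rho,\rho)$ and to the second with exponents $(1,\rho)$. The resulting bound is
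\[
C\|a\|_{L^\rho_t}^2+C\|a\|_{L^\rho_t}\int_0^Ts^{-H}a(s)\dd s\le C\|a\|_{L^\rho_t}^2,
\]
where the last step is H\"older's inequality with $H<1-1/\rho$.
\end{proof}

\begin{corollary}\label{tight}
The estimate \eqref{E2} holds.
\end{corollary}

\begin{proof}
Fix $n,m$ and $R\ge1$, and define
\[
\tau=\inf\Big\{t\ge0:\int_0^t\big(|b_n(s,X^n_s)|+|b_m(s,X^m_s)|\big)^\rho\dd s\ge R^\rho\Big\}\wedge T .
\]
Proposition \ref{krylov} and Markov's inequality give $\PP(\tau<T)\le CR^{-\rho}$. For $\theta\in[0,1]$, set
\begin{gather*}
u^\theta_s=\big(\theta b_n(s,X^n_s)+(1-\theta)b_m(s,X^m_s)\big)\one_{[0,\tau]}(s),\qquad\widetilde B^\theta=B+\int_0^\cdot u^\theta_s\dd s,\\
\Phi_\theta=\big\|\nabla b_n(\cdot,x_0+\widetilde B^\theta_\cdot)\big\|_{\HH^{-\sigma}} .
\end{gather*}
Since $\|u^\theta\|_{L^\rho_t}\le R$, Lemma \ref{girsanov} provides a measure $\Q_\theta$ under which $\widetilde B^\theta$ is an fBm. Applying Proposition \ref{grad} under $\Q_\theta$ to each entry of $\nabla b_n$, we get
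\[
\E[\Phi_\theta]\le e^{CR^2}\big(\E^{\Q_\theta}[\Phi_\theta^2]\big)^{1/2}\le Ce^{CR^2}.
\]
On $\{\tau=T\}$ we have $\theta X^n+(1-\theta)X^m=x_0+\widetilde B^\theta$ on $[0,T]$ for all $\theta$. On this event, Minkowski's inequality gives $\|A^{n,m}\|_{\HH^{-\sigma}}\le\int_0^1\Phi_\theta\dd\theta$. Consequently
\[
\PP\big(\|A^{n,m}\|_{\HH^{-\sigma}}>L\big)\le CR^{-\rho}+Ce^{CR^2}L^{-1},
\]
uniformly in $n$ and $m$. Let $L\to\infty$, and then $R\to\infty$.
\end{proof}

\section{Proof of the Main Result}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{krylov}, Corollary \ref{tight} and Lemma \ref{cauchy}, the sequence $X^n$ converges in probability in $C([0,T];\R^d)$ to a continuous process $X$. Interlacing two approximating sequences shows that $X$ does not depend on the choice of $(b_n)$. A subsequence converges almost surely, and each $X^n$ is adapted to the natural filtration of $B$. Hence $X$ is adapted to the completion of that filtration.

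Define a finite Borel measure on $[0,T]\times\R^d$ by $\nu(E)=\E\int_0^T\one_E(t,X_t)\dd t$. For $f\in C_c([0,T]\times\R^d)$, bounded convergence, H\"older's inequality and \eqref{E1} give
\[
\int|f|\dd\nu=\lim_{n\to\infty}\E\int_0^T|f(t,X^n_t)|\dd t\le C\|f\|_{p,q}.
\]
By duality, $\nu$ has a density in $L^{q'}([0,T];L^{p'}(\R^d))$ of norm at most $C$, where $p',q'$ are the conjugate exponents. Therefore
\begin{equation}\label{krylov-limit}
\E\int_0^T|f(t,X_t)|\dd t\le C\|f\|_{p,q}\qquad\text{for every Borel function }f.
\end{equation}
In particular, $\int_0^T|b(t,X_t)|\dd t<\infty$ almost surely. For any $k$, the bounds \eqref{E1} and \eqref{krylov-limit} yield
\begin{align*}
\E\int_0^T|b_n(t,X^n_t)-b(t,X_t)|\dd t\le{}&C\|b_n-b_k\|_{p,q}+C\|b_k-b\|_{p,q}\\
&+\E\int_0^T|b_k(t,X^n_t)-b_k(t,X_t)|\dd t .
\end{align*}
The last term tends to zero as $n\to\infty$, because $b_k$ is bounded and Lipschitz. Letting $k\to\infty$ afterwards shows that the left side tends to zero. Thus both sides of \eqref{approx} converge in probability, uniformly on $[0,T]$, to the corresponding sides of \eqref{sde}. It follows that, almost surely, \eqref{sde} holds for all $t\in[0,T]$.
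\end{proof}

\appendix
\section{Technical Lemmas}\label{app}

The following three facts are standard; for the first two, see \cite[Chapters 4 and 5]{LL}.

\begin{lemma}\label{young}
Let $r_1,r_2\in[1,2]$ and $0\le\gamma<2-1/r_1-1/r_2$. Then
\[
\int_0^T\!\!\int_0^T\frac{|g(s)|\,|h(t)|}{|t-s|^\gamma}\dd s\dd t\le C_{r_1,r_2,\gamma,T}\,\|g\|_{L^{r_1}_t}\|h\|_{L^{r_2}_t}.
\]
\end{lemma}

\begin{proof}
Define $r\in[1,\infty)$ by $1/r=2-1/r_1-1/r_2$. The function $|t|^{-\gamma}$ belongs to $L^r([-T,T])$, so this is Young's convolution inequality.
\end{proof}

\begin{lemma}\label{riesz}
For every bounded measurable $g:[0,T]\to\R$,
\[
\|g\|_{\HH^{-\sigma}}^2\le C\int_0^T\!\!\int_0^T\frac{g(s)\,g(t)}{|t-s|^{4\varepsilon}}\dd s\dd t .
\]
In particular $\|g\|_{\HH^{-\sigma}}\le C\|g\|_{L^\rho_t}$, also for vector-valued $g$.
\end{lemma}

\begin{proof}
For $\lambda>0$ we have
\[
\int_\R e^{-\lambda\xi^2}|\hat g(\xi)|^2\dd\xi=\sqrt{\pi/\lambda}\int_0^T\!\!\int_0^Te^{-(t-s)^2/(4\lambda)}g(s)g(t)\dd s\dd t .
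\]
Integrate against $\lambda^{\sigma-1}\dd\lambda$ on $(0,\infty)$. Since $0<\sigma<1/2$, Fubini's theorem and scaling give
\[
\int_\R|\xi|^{-2\sigma}|\hat g(\xi)|^2\dd\xi=C\int_0^T\!\!\int_0^T|t-s|^{2\sigma-1}g(s)g(t)\dd s\dd t .
\]
The first claim follows from $\jb\xi\ge|\xi|$ and $2\sigma-1=-4\varepsilon$. The second follows, coordinate by coordinate, from Lemma \ref{young} with exponents $(\rho,\rho)$.
\end{proof}

\begin{lemma}\label{product}
For $A\in L^2(\R;\R^{d\times d})$ and $\R^d$-valued $y\in\HH^\mu$, we have $\|Ay\|_{\HH^{-\sigma}}\le C\|A\|_{\HH^{-\sigma}}\|y\|_{\HH^\mu}$.
\end{lemma}

\begin{proof}
Put $w=\jb\cdot^{-\mu}$, which lies in $L^2(\R)$ because $\mu>1/2$. We have $\jb{\xi-\eta}\le2\max\{\jb\xi,\jb\eta\}$ and $0<\sigma<\mu<1$. Treating the cases $|\eta|\le|\xi|$ and $|\eta|>|\xi|$ separately, we find
\[
\jb\xi^{-\sigma}\jb{\xi-\eta}^\sigma\jb\eta^{-\mu}\le2w(\eta)+2w(\xi).
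\]
Let $\alpha=\jb\cdot^{-\sigma}|\hat A|$ and $\beta=\jb\cdot^\mu|\hat y|$. Since $\widehat{Ay}=(2\pi)^{-1}\hat A*\hat y$, it follows that
\[
\jb\cdot^{-\sigma}|\widehat{Ay}|\le\alpha*(w\beta)+w\,(\alpha*\beta).
\]
The $L^2(\R)$ norm of the right side is at most
\[
\|\alpha\|_{L^2}\|w\beta\|_{L^1}+\|w\|_{L^2}\|\alpha*\beta\|_{L^\infty}\le2\|w\|_{L^2}\|\alpha\|_{L^2}\|\beta\|_{L^2}. \qedhere
\]
\end{proof}

\end{document}
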